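# Fraudulent algorithms with singular minima: the complete phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaïm and Miclo described the diffusion with generator $U\Delta-\beta\langle\nabla U,\nabla\cdot\rangle$ when the zeros of $U\ge0$ are non-degenerate. They left open whether it is recurrent at the critical value $\beta=m/2-1$. We remove the non-degeneracy assumption. For every $U$ locally comparable to a real-analytic function, with an arbitrarily singular zero set, and for every real $\beta$, we decide between positive recurrence, null recurrence and transience. The critical value is a rational invariant of the singularities, and the critical process can be either recurrent or transient. A transient process converges almost surely to a single minimizer, and we identify the support of the limit. In the non-degenerate case, we show that the critical process is null recurrent and compute its limit law.

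## 1. Setting and previous results

Let $M$ be a compact connected Riemannian manifold of dimension $m\ge2$. Let $U\in C^\infty(M)$ satisfy $\min U=0$ and $U\not\equiv0$. Put $Z=\{U=0\}$ and $\beta_0=m/2-1$. For $\beta\in\mathbb R$, let $X$ be the diffusion with generator
$$L=U\Delta-\beta\langle\nabla U,\nabla\,\cdot\,\rangle=U^{1+\beta}\operatorname{div}(U^{-\beta}\nabla\,\cdot\,).$$

Since $U\ge0$ has bounded Hessian, $|\nabla U|^2\le CU$. Thus $\log U(X_t)$ has bounded drift and bounded diffusion coefficient, so $X$ does not reach $Z$ in finite time. We fix a connected component $D$ of $M\setminus Z$, and all starting points lie in $D$. On $D$ we use the measures
$$\mu=U^{-\beta}dx,\qquad \nu=U^{-1-\beta}dx .$$
We write $f\asymp g$ if $cg\le f\le Cg$ for positive constants $c,C$.

We speak of the *Morse case* when the Hessian $A_p$ is non-degenerate at every $p\in Z$. In that case, with $\sigma$ the uniform probability on $\mathbb S^{m-1}$, set
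$$\Psi_p(\theta)=\langle\theta,A_p\theta\rangle,\qquad J_p(s)=\int\Psi_p^{-s}\,d\sigma,\qquad \Lambda_p=\frac{J_p(\beta)}{J_p(\beta+1)}.$$

The best previous result I know is the theorem of Benaïm and Miclo [BM], which sharpens Miclo [Mi]. It concerns the Morse case and states the following.

- If $\beta>\beta_0$, then $X_t$ converges a.s. to some $p\in Z$, and each $p$ has positive probability. Moreover $\limsup t^{-1}\log d(X_t,p)\le-\Lambda_p(\beta-\beta_0)$.
- If $\beta<\beta_0$, then $X$ is exponentially ergodic, with invariant law $\nu/\nu(D)$.
- If $\beta=\beta_0$, the fraction of time spent in any neighbourhood of $Z$ tends to $1$. They ask whether $X$ is then null recurrent or transient.

There is also related work.

- Wojtowytsch [Wo] studies the same diffusion on $\mathbb R^m$ as a model of stochastic gradient descent. For a smooth non-degenerate manifold of minimizers, he finds when $\nu$ is finite and obtains partial results on convergence to it.
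- For equations with smooth coefficients and a fixed point, the link between a zero Lyapunov exponent and null recurrence goes back to Baxendale [Ba].
- The capacity of a smooth submanifold, for weights that are powers of the distance to it, is well understood; see [CFV].
- Singular analytic minima have recently been studied for Langevin dynamics with additive noise [L1, L2], which is a different process.

## 2. New results

We replace non-degeneracy by the following assumption.

**(A)** Every point of $Z$ lies in a connected smooth chart in which $U\asymp u$ for some real-analytic function $u$. Such charts are called *admissible*.

This covers the Morse and Morse–Bott cases. It also covers every real-analytic $U$, with no restriction on $Z$. Under (A), the interior of $Z$ is closed by analytic continuation, hence empty. In particular $u\not\equiv0$.

**Definition.** A *funnel of rank $k$* is a map $\psi(y,z)$ into an admissible chart, analytic near $[0,1]^k\times[0,1]^{m-k}$, together with integers $a_i,n_i,\ell_i\ge1$ for $1\le i\le k$. We require that $\psi$ map $(0,1]^k\times[0,1]^{m-k}$ into $D$, and that on the closed cube
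$$U\circ\psi\asymp y^{n},\qquad |\det d\psi|\asymp y^{a-1},\qquad |\psi(y,z)-\psi(0,z)|\le Cy^{\ell}.$$
Here $y^n=\prod y_i^{n_i}$ and $y^{a-1}=\prod y_i^{a_i-1}$. The *tip* of the funnel is the image of $\psi(0,\cdot)$. Its *indices* are
$$b_i=\frac{a_i-2\ell_i}{n_i}.$$

A funnel is *active* if either

- $k=1$ and $b_1<\beta$, or
- $k=3$ and $b_1,b_2,b_3\le\beta$.

Let $Z_\beta\subset Z$ be the closure of the union of the tips of all active funnels. Put
$$\beta_c=\inf\{b_1:\text{funnels of rank one}\},\qquad \lambda=\sup\Big\{s:\int_DU^{-s}dx<\infty\Big\}.$$
The number $\lambda$ is the real log canonical threshold of $U$ on $D$. None of these objects depends on the metric. The proof computes them from a finite list of exponents given by resolution of singularities.

**Theorem 1.** *Assume (A).*

1. *The infimum defining $\beta_c$ is attained, so $\beta_c$ is rational. Moreover $\lambda-1\le\beta_c<\lambda$.*
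2. *$X$ is transient if and only if $Z_\beta\ne\emptyset$. It is recurrent for $\beta<\beta_c$ and transient for $\beta>\beta_c$. For $\beta=\beta_c$ it is transient if and only if there is an active funnel of rank three.*
3. *If $X$ is transient, then $X_t$ converges a.s. to a point $X_\infty\in Z$. For every starting point, the support of the law of $X_\infty$ is exactly $Z_\beta$. Also $\mathbb E_x\int_0^\infty U(X_t)^{1-\eta}dt<\infty$ for some $\eta>0$ independent of $\beta$ and $x$.*
4. *$X$ is positive recurrent if and only if $\beta<\lambda-1$. Its law then converges in total variation to $\nu/\nu(D)$. In the other recurrent cases, the fraction of time spent in any neighbourhood of $Z$ tends to $1$ a.s.*

The criterion takes a simple form in two cases.

**Corollary 2.**

*(a) Assume (A) and that $Z$ is finite. For $p\in Z$ and a small ball $B_p$ around it, let*
$$\zeta_p(s)=\int_{B_p}U(x)^{-s}\,d(x,p)^{-2}\,dx .$$
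*There are $\beta_p\in\mathbb Q$ and an integer $k_p\ge1$ such that $\zeta_p(s)\asymp(\beta_p-s)^{-k_p}$ as $s\uparrow\beta_p$. We have $\beta_c=\min_p\beta_p$, and*
$$\mathbb P_x(X_t\to p)>0\iff \beta>\beta_p,\ \text{ or }\ \beta=\beta_p\text{ and }k_p\ge3 .$$

*(b) Suppose $Z$ is a finite disjoint union of closed connected submanifolds $S$ of codimensions $c_S\ge2$, and $U\asymp d(\cdot,Z)^2$. Then $Z_\beta$ is the union of those $S$ with $\beta>c_S/2-1$. We have $\beta_c=\lambda-1=\min_Sc_S/2-1$, and $X$ is null recurrent at $\beta_c$.*

Taking each $S$ to be a point in (b) answers the question of [BM]: **in the Morse case, the critical process is null recurrent.**

**Examples.** Suppose $Z$ is a single point, the origin of a chart.

- If $U\asymp|x|^{2j}$, then $X$ is null recurrent exactly for $\frac m{2j}-1\le\beta\le\frac{m-2}{2j}$. For $j\ge2$ this is a whole interval.
- If $m\ge3$ and $U\asymp(x_1\cdots x_{m-2})^2+|x|^{2m-2}$, then $\beta_c=1/2$ and $k_p=m-1$. The critical process is null recurrent for $m=3$, but converges a.s. for $m\ge4$.

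Without (A), part of the result survives, but convergence to a point can fail. Thus Theorem 1(3) is a stochastic analogue of Łojasiewicz's theorem on analytic gradient flows.

**Theorem 3.** *For every smooth $U$ and every $\beta>\beta_0$, we have $d(X_t,Z)\to0$ a.s. There is a smooth $U$ on the flat torus such that, for every $\beta>0$, almost surely $d(X_t,Z)\to0$ and $X_t$ does not converge.*

Finally, we sharpen [BM] in its own setting.

**Theorem 4.** *In the Morse case the following hold.*

*(a) If $\beta>\beta_0$, then $t^{-1}\log d(X_t,p)\to-\Lambda_p(\beta-\beta_0)$ a.s. on $\{X_\infty=p\}$.*

*(b) If $\beta=\beta_0$, then for every starting point*
$$\Big(X_t,\ \frac{-\log d(X_t,Z)}{\sqrt t}\Big)\ \Longrightarrow\ \big(P,\ \sqrt{\Lambda_P}\,|\mathsf N|\big).$$
*Here $\mathsf N$ is standard normal, and $P$ is an independent random point of $Z$ with*
$$\mathbb P(P=p)=w_p:=\frac{\sqrt{\Lambda_p/\det A_p}}{\sum_{q\in Z}\sqrt{\Lambda_q/\det A_q}} .$$

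I do not extend the exponential rates of [BM] to degenerate zeros.

## 3. Potential theory

Write $\mathcal E(f,g)=\int_D\langle\nabla f,\nabla g\rangle\,d\mu$ and $\mathcal E(f)=\mathcal E(f,f)$. Let $\mathrm{Lip}_c$ be the space of Lipschitz functions with compact support in $D$. For smooth $f$ and $g\in\mathrm{Lip}_c$ we have $\mathcal E(f,g)=-\int gLf\,d\nu$. A function $h$ is *harmonic* if $Lh=0$.

We use these standard facts about symmetric elliptic diffusions on a connected manifold [FOT, Gr, Pi, HL].

**(F1)** Either $X$ is recurrent, or it is transient and a.s. leaves every compact subset of $D$ forever. It is recurrent if and only if there are $f_j\in\mathrm{Lip}_c$ with $0\le f_j\le1$, $f_j\to1$ a.e. and $\mathcal E(f_j)\to0$.

**(F2)** Suppose $X$ is transient and $K\subset D$ is compact. The expected time spent in $K$ is bounded in the starting point, and $\int_Kf^2d\mu\le C_K\mathcal E(f)$ for $f\in\mathrm{Lip}_c$.

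**(F3)** If $X$ is recurrent, it is Harris recurrent with invariant measure $\nu$, unique up to a factor. If $\nu(D)<\infty$, its law converges in total variation to $\nu/\nu(D)$. If $\nu(D)=\infty$, the fraction of time spent in any compact set tends to $0$ a.s. In both cases, for $f,g\in L^1(\nu)$ with $\nu(g)\neq0$,
$$\frac{\mathbb E_x\int_0^tf(X_s)\,ds}{\mathbb E_x\int_0^tg(X_s)\,ds}\to\frac{\nu(f)}{\nu(g)}\quad\text{for $\nu$-a.e. }x.$$

**(F4)** The probability of a shift-invariant event is a smooth harmonic function of the starting point. It is therefore everywhere positive or identically zero.

Let $\mathcal H$ be the cone of a.e. limits of uniformly bounded sequences $0\le g_j\in\mathrm{Lip}_c$ with $\sup_j\mathcal E(g_j)<\infty$.

**Lemma 5.** *$X$ is recurrent if and only if $1\in\mathcal H$. If $X$ is transient, $h\ge0$ is harmonic, and $h\le g$ for some $g\in\mathcal H$, then $h=0$.*

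*Proof.* If $g_j\to g$ as in the definition of $\mathcal H$, then $\nabla g_j\to\nabla g$ weakly in $L^2(\mu)$. When $g=1$, Mazur's lemma gives convex combinations of $g_j,g_{j+1},\dots$ whose energy tends to $0$. After truncation at $1$, the first assertion follows from (F1).

For the second, let $r_j=(g_j-h)^+\in\mathrm{Lip}_c$. Since $h$ is harmonic,
$$\mathcal E(r_j)=\mathcal E(g_j-h,r_j)=\mathcal E(g_j,r_j),$$
so $\mathcal E(r_j)\le\mathcal E(g_j)$. The functions $h_j=g_j\wedge h=g_j-r_j$ thus have bounded energy and converge to $h$ a.e. Hence $h\in\mathcal H$ and $\mathcal E(h)=\lim\mathcal E(h,h_j)=0$. So $h$ is constant, and the constant is $0$ because $1\notin\mathcal H$. ∎

**Lemma 6.** *Let $q$ lie in the tip of an active funnel, and let $V$ be a neighbourhood of $q$. No $g\in\mathcal H$ equals $1$ on $V\cap D$.*

*Proof.* The fibres of $\psi$ have a bounded number of components (fact (S1) below). So $\psi$ has bounded multiplicity on the set where $\det d\psi\ne0$.

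The analytic map $\psi(y,z)-\psi(0,z)$ is $O(y^\ell)$, so it is divisible by $y^\ell$. Therefore $|y_i\partial_{y_i}\psi|\le Cy^\ell$.

Let $f\in\mathrm{Lip}_c$. Put $y_i=e^{-t_i}$ and $F(t,z)=f(\psi(y,z))$. Then $|\nabla_tF|\le Cy^\ell\,|\nabla f|\circ\psi$, and a change of variables gives
$$\mathcal E(f)\ge c\int|\nabla_tF|^2\exp\Big(\sum_in_i(\beta-b_i)t_i\Big)\,dt\,dz .$$

Write $t=r\omega$, and restrict $\omega$ to $\Sigma=\{\omega\in\mathbb S^{k-1}:\omega_i\ge1/2\text{ for all }i\}$. Choose a small cube $Q'$ of values of $z$, and $R_0\ge1$, so that $\psi$ takes values in $V$ for $r\ge R_0$, $\omega\in\Sigma$ and $z\in Q'$. Zero-dimensional factors carry counting measure.

If $k=1$, the exponential is at least $cr^2$. If $k=3$, it is at least $1$, and $dt=r^2dr\,d\omega$. In both cases
$$\mathcal E(f)\ge c\int_{\Sigma\times Q'}\int_{R_0}^\infty|\partial_rF|^2r^2\,dr\,d\omega\,dz .$$

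The function $F$ vanishes for large $r$, because $U\circ\psi\to0$. By Cauchy–Schwarz, for $R\ge R_0$,
$$\int_{\Sigma\times Q'}\int_R^{R+1}F^2\,dr\,d\omega\,dz\le C\,\mathcal E(f)/R .$$
If $g=1$ on $V\cap D$, apply this to a sequence defining $g$. In the limit, $|\Sigma||Q'|\le C'/R$ for all $R\ge R_0$, which is absurd. ∎

Call a compact set $K\subset Z$ *null* if there are Lipschitz functions $f:M\to[0,1]$, equal to $1$ near $K$, with
$$\|f\|^2:=\mathcal E(f)+\mu(f^2)$$
arbitrarily small.

A compact set covered by countably many null sets is null. Indeed, choose $f_i$ with $\|f_i\|^2<\delta2^{-i}$, and by compactness take the maximum of finitely many of them.

The next lemma is the classical logarithmic cutoff argument for parabolicity (see [Gr]).

**Lemma 7.** *Let $B\subset M$ be open, and let $\rho\ge0$ be bounded and Lipschitz on $B$ and positive on $B\cap D$. Suppose that*
$$\Phi(R):=\int_{B\cap D\cap\{\rho\ge e^{-R}\}}\rho^{-2}\,d\mu\le CR^2\qquad(R\ge1).$$
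*Then every compact set $K\subset B\cap Z\cap\{\rho=0\}$ is null.*

*Proof.* First, $\mu(B\cap D)\le C\Phi(1)+\sum_{j\ge1}e^{-2j}\Phi(j+1)<\infty$.

Take $\chi\in C_c^\infty(B)$ with values in $[0,1]$ and equal to $1$ near $K$. Let $h_R(s)$ equal $0$ for $s\le R$, equal $\log(s/R)/\log R$ on $[R,R^2]$, and equal $1$ for $s\ge R^2$. Then $f=\chi\,h_R(-\log\rho)$ satisfies
$$\|f\|^2\le C\mu\big(B\cap D\cap\{\rho\le e^{-R}\}\big)+\frac{C}{(\log R)^2}\int_R^{R^2}\frac{d\Phi(s)}{s^2}.$$
The last integral is $O(\log R)$, by integration by parts. Both terms therefore tend to $0$ as $R\to\infty$. ∎

## 4. Reduction to finitely many exponents

Assume (A) in Sections 4–6. We use three published results.

**(S1)** [BiM] Let $Y\subset\mathbb R^m$ be compact and subanalytic, of dimension $d$. The distance to $Y$ has a subanalytic graph. Outside a closed subanalytic subset of dimension less than $d$, the set $Y$ is a $d$-dimensional analytic submanifold. If a map is analytic near a closed cube, the image of the cube is subanalytic, with dimension equal to the maximal rank of the map. The fibres in the cube have a bounded number of connected components.

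**(S2)** (Uniformization, [BiM, Theorem 0.1].) A closed subanalytic subset of an analytic manifold is the image, under a proper analytic map, of an analytic manifold of the same dimension as the subset.

**(S3)** (Resolution, [Hi]; see [Wa, Theorem 2.3].) Let $f\not\equiv0$ be analytic near a point of $\mathbb R^m$. There is a proper analytic map $\pi$ from an $m$-manifold onto a neighbourhood of the point such that, in suitable local coordinates, $f\circ\pi$ and $\det d\pi$ are monomials times non-vanishing analytic functions.

Using (S3) to study $\int U^{-s}$ is a classical idea of Atiyah and of Bernstein–Gelfand; see [Wa]. Here we also monomialize distance functions, and we use induction on dimension. Let $Q=[0,1]^m$.

**Lemma 8.** *Let $\Omega$ be an admissible chart, and let $Y\subset Z\cap\Omega$ be non-empty, compact and subanalytic. Let $\rho$ be the Euclidean distance to $Y$. There are finitely many maps $\phi:Q\to\Omega$, analytic near $Q$, with the following properties.*

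- *Their images cover $V\cap D$ for some neighbourhood $V$ of $Y$.*
- *Each maps $(0,1]^m$ into $D$.*
- *For integers $n_i,\ell_i\ge0$ and $a_i\ge1$ depending on $\phi$,*
$$U\circ\phi\asymp y^n,\qquad\rho\circ\phi\asymp y^\ell,\qquad|\det d\phi|\asymp y^{a-1}.$$

*Proof.* Apply (S2) to the graph of $\rho$ over $\Omega$. This gives a proper surjective analytic map $\phi_1:M_1\to\Omega$, with $\dim M_1=m$, such that $\rho\circ\phi_1$ is analytic.

Discard the components of $M_1$ on which $\phi_1$ never has rank $m$. The remaining image is dense by Sard's theorem and closed by properness, so it is still $\Omega$.

Apply (S3) locally to $((u\rho)\circ\phi_1)\det d\phi_1$. Every analytic factor of a monomial times a unit has the same form. So $\phi_1\circ\pi$ monomializes $u$, $\rho$ and its own Jacobian.

By properness, the images of finitely many coordinate cubes $[-1,1]^m$ cover a compact neighbourhood of $Y$. Split these cubes into orthants. For each orthant, the image of $(0,1]^m$ is connected and misses $Z$. Keep those orthants for which it lies in $D$. The others do not meet the open set $D$. ∎

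We call these maps the *cubes* of $Y$. By (S1), for all measurable $h\ge0$,
$$\int_Q(h\circ\phi)\,y^{a-1}dy\asymp\int_{\phi(Q)}h\,dx. \tag{1}$$
Note that $\ell_i>0$ implies $n_i>0$.

For non-empty $I\subset\{1,\dots,m\}$, let $F_I=\{y\in Q:y_i=0\text{ for }i\in I\}$. If $\ell_i>0$ for all $i\in I$, then $\phi(F_I)\subset Y$. Such an $I$ is called *dominant* if $\dim\phi(F_I)=\dim Y$, and *non-dominant* otherwise. Non-empty subsets of a dominant set are dominant.

Let $Y'$ be the union of the sets $\phi(F_I)$ over all cubes of $Y$ and all non-dominant $I$. It is compact and subanalytic, and it is empty or of smaller dimension than $Y$.

Cover $Z$ by finitely many sets $Y=Z\cap\overline B$, where $\overline B$ is a closed coordinate ball in an admissible chart. For each, form $Y,Y',Y'',\dots$, stopping before the empty set. We obtain a finite family $\mathcal Y$ with
$$Z=\bigcup_{Y\in\mathcal Y}(Y\setminus Y'). \tag{2}$$

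Let $Z_\beta^*$ be the union of the compact sets $\phi(F_I)$, over all cubes of all $Y\in\mathcal Y$ and all $I$ of the following three kinds:

- **(I)** $I=\{i\}$, $n_i>0$, and $(a_i-2)/n_i<\beta$;
- **(II)** $I=\{i\}$ is dominant, and $(a_i-2\ell_i)/n_i<\beta$;
- **(III)** $I$ is dominant, $|I|=3$, and $(a_i-2\ell_i)/n_i\le\beta$ for all $i\in I$.

**Lemma 9.** *In each of these cases there are funnels of rank $|I|$, with the displayed fractions as indices, whose tips have dense union in $\phi(F_I)$. Consequently $Z_\beta^*\subset Z_\beta$.*

*Proof.* In case (I), restrict $\phi$ to a small box at any relative interior point of $F_I$, and rescale. The last funnel condition holds with exponent $1$, because $\phi$ is Lipschitz.

Now let $I$ be dominant, and put $d=\dim Y$. Consider the relative interior points $y^*$ of $F_I$ at which $\phi|_{F_I}$ has rank $d$ and such that $Y$ is a $d$-dimensional manifold near $q=\phi(y^*)$. These points are dense in $F_I$. Indeed, the rank is $d$ on a dense open set, and no open part of that set can map into a set of dimension less than $d$.

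Fix such a point, and let $\Pi$ be the orthogonal projection onto $T_qY$. Then $\Pi\circ\phi|_{F_I}$ is a submersion at $y^*$. We may therefore take analytic coordinates $(y_I,z)$ near $y^*$, where $z$ consists of the $d$ components of $\Pi\circ\phi$ and some of the $y_j$ with $j\notin I$.

Write $\psi(y_I,z)$ for $\phi$ in these coordinates. Then
$$\psi(0,z)\in Y,\qquad \Pi\psi(y_I,z)=\Pi\psi(0,z).$$
Near $q$, the set $Y$ is a Lipschitz graph over $T_qY$, so vertical distance to $Y$ is comparable to distance to $Y$. Hence
$$|\psi(y_I,z)-\psi(0,z)|\le C\rho(\psi(y_I,z))\le C'\prod_{i\in I}y_i^{\ell_i}.$$
The other two funnel conditions follow from Lemma 8, since the $y_j$ with $j\notin I$ are bounded below. Restrict to a small box and rescale. ∎

**Lemma 10.** *Every compact subset of $Z\setminus Z_\beta^*$ is null.*

*Proof.* Let $Y\in\mathcal Y$ and $q\in Y\setminus(Y'\cup Z_\beta^*)$. Take a ball $B$ around $q$ whose closure lies in the neighbourhood $V$ of Lemma 8 and misses $Y'\cup Z_\beta^*$. By (2) and the remark on countable covers, it suffices to prove $\Phi(R)\le CR^2$ and apply Lemma 7.

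Fix a cube $\phi$ of $Y$ and a point $y^*\in\phi^{-1}(\overline B)$. Let $J=\{i:y_i^*=0\}$. Near $y^*$, the pull-back of $\rho^{-2}d\mu$ is comparable to
$$\prod_{i\in J}y_i^{\gamma_i-1}\,dy,\qquad\gamma_i=a_i-2\ell_i-\beta n_i .$$
For every non-empty $I\subset J$, the set $\phi(F_I)$ contains the point $\phi(y^*)\notin Y'\cup Z_\beta^*$. This has two consequences.

- Suppose $i\in J$ and $\ell_i=0$. If $n_i=0$, then $\gamma_i=a_i>0$. If $n_i>0$, then (I) fails, so $\gamma_i\ge2$.
- Every non-empty subset of $J_+=\{i\in J:\ell_i>0\}$ is dominant. Since (II) fails, $\gamma_i\ge0$ on $J_+$. Since (III) fails, at most two of these $\gamma_i$ vanish.

On $\{\rho\circ\phi\ge e^{-R}\}$ we have $y_i\ge ce^{-R}$ for $i\in J_+$. Each vanishing $\gamma_i$ thus contributes a factor $O(R)$ to the integral, and each positive one contributes $O(1)$. The integral over a neighbourhood of $y^*$ is therefore $O(R^2)$. Compactness of $\phi^{-1}(\overline B)$ finishes the proof. ∎

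## 5. A Hardy inequality and localization

The measure $\mu$ may be infinite near $Z$, so smooth cutoff functions need not have finite energy. The next two lemmas deal with this.

**Lemma 11.** *There is $\varepsilon>0$, independent of $\beta$, with the following property. For each $\beta$ there are a constant $C$ and a compact set $K_0\subset D$ such that*
$$\int f^2U^{-\varepsilon}d\mu\le C\,\mathcal E(f)+C\int_{K_0}f^2d\mu\qquad(f\in\mathrm{Lip}_c).$$

*Proof.* Let $\alpha\in\mathbb R$, and let $F$ be Lipschitz on $[0,1]$ and vanish near $0$. Then
$$\int_0^1F^2y^{\alpha-1}dy\le C_\alpha\int_0^1(F'^2+F^2)\,y^\alpha dy. \tag{3}$$
For $\alpha=0$, this follows from $F(y)^2\le y\int F'^2$. For $\alpha\ne0$, use
$$\alpha\int F^2y^{\alpha-1}=F(1)^2-2\int FF'y^\alpha,\qquad F(1)^2\le C\int_{1/2}^1(F'^2+F^2).$$

Choose $\varepsilon$ so that $\varepsilon\sum_in_i\le1$ for every cube. Then
$$(U\circ\phi)^{-\varepsilon}\le C\Big(1+\sum_{i:\,n_i>0}y_i^{-1}\Big).$$
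The function $F=f\circ\phi$ vanishes near each facet $\{y_i=0\}$ with $n_i>0$, and $|\partial_iF|\le C|\nabla f|\circ\phi$. Apply (3) in the variable $y_i$ with $\alpha=a_i-1-\beta n_i$, and sum over the cubes using (1). Outside the images of the cubes, $U$ is bounded below on $D$. We obtain
$$\int f^2U^{-\varepsilon}d\mu\le C_1\big(\mathcal E(f)+\mu(f^2)\big).$$
The part of $C_1\mu(f^2)$ over $\{U^{-\varepsilon}>2C_1\}$ can be absorbed into the left side. ∎

Choose regular values $\delta_j\downarrow0$ of $U$. Let $D_j=D\cap\{U>\delta_j\}$, and let $\tau_j$ be the exit time from $D_j$. These sets are relatively compact in $D$ and have smooth boundary. Almost surely $\tau_j<\infty$ and $\tau_j\uparrow\infty$.

For an open ball $B\subset M$, let $\sigma_B$ be the exit time from $B$, and set
$$v_B(x)=\mathbb P_x(\sigma_B<\infty).$$
Fix an integer $N\ge2$ with $\varepsilon(N-1)\ge\beta$.

**Lemma 12.** *If $\chi\in C_c^\infty(B)$ and $0\le\chi\le1$, then $\chi^Nv_B\in\mathcal H$.*

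*Proof.* The functions $v_j(x)=\mathbb P_x(\sigma_B<\tau_j)$ increase to $v_B$. Each is harmonic in $B\cap D_j$ and vanishes outside $D_j$. By boundary regularity, it is smooth up to $B\cap\partial D_j$, with boundary value $0$. Hence $g_j=\chi^Nv_j\in\mathrm{Lip}_c$.

Testing $Lv_j=0$ against $\chi^{2N}v_j$ gives Caccioppoli's identity
$$\mathcal E(g_j)=\int|\nabla\chi^N|^2v_j^2\,d\mu\le C\int\chi^{2N-2}v_j^2\,d\mu .$$
For $\delta>0$, by considering separately the cases $\chi^2\ge U^\varepsilon/\delta$ and $\chi^2<U^\varepsilon/\delta$, we get
$$\chi^{2N-2}\le\delta\,\chi^{2N}U^{-\varepsilon}+\delta^{1-N}U^{\varepsilon(N-1)}.$$
The last term is $\mu$-integrable by the choice of $N$. Lemma 11 now yields
$$\mathcal E(g_j)\le C\delta\big(\mathcal E(g_j)+1\big)+C_\delta,$$
with $C$ independent of $j$ and $\delta$. Taking $C\delta\le1/2$ bounds $\mathcal E(g_j)$ uniformly. ∎

## 6. Proofs of Theorem 1 and Corollary 2

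**Step 1: the transience criterion.** If $Z_\beta\ne\emptyset$, then $1\notin\mathcal H$ by Lemma 6, so $X$ is transient.

If $Z_\beta^*=\emptyset$, then $Z$ is null by Lemma 10. Take $f_j$ equal to $1$ near $Z$ with $\|f_j\|\to0$. A subsequence of $(1-f_j)|_D$ satisfies (F1), so $X$ is recurrent.

Since $Z_\beta^*\subset Z_\beta$, we have proved
$$X\text{ is transient}\iff Z_\beta^*\neq\emptyset\iff Z_\beta\ne\emptyset .$$

Let $b$ be the least of the finitely many numbers $(a_i-2)/n_i$ with $n_i>0$, and $(a_i-2\ell_i)/n_i$ with $\{i\}$ dominant. This list is non-empty because $\partial D\ne\emptyset$. By Lemma 9, $b$ is the index of a funnel of rank one.

If $\beta<b$, then $Z_\beta^*=\emptyset$; for kind (III), recall that subsets of dominant sets are dominant. Hence no funnel is active when $\beta<b$. It follows that $\beta_c=b$. At $\beta=\beta_c$ no funnel of rank one is active. This proves assertion 2.

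**Step 2: the recurrent regimes.** By (1), $\int_DU^{-s}dx$ is finite exactly when $s<a_i/n_i$ for all cubes and all $i$ with $n_i>0$. So $\lambda=\min a_i/n_i>b$, and $\nu(D)<\infty$ exactly when $\beta<\lambda-1$.

In that case, put $g_j=\min\{1,(j+\log U)^+\}$. Since $|\nabla U|^2\le CU$, we have $\mathcal E(g_j)\le C\nu(D)$. So $1\in\mathcal H$, and $X$ is recurrent. Hence $\lambda-1\le\beta_c$. Together with (F3), this proves assertions 1 and 4.

For the rest of the proof, assume that $X$ is transient.

**Step 3: convergence.** Fix $\delta>0$. Let $h(x)$ be the probability that the set of limit points of $X$ has diameter greater than $\delta$. By (F4), $h$ is harmonic.

Choose finitely many balls $B_i$ of diameter at most $\delta$, and cutoffs $\chi_i\in C_c^\infty(B_i)$ with values in $[0,1]$, such that the sets $\{\chi_i=1\}$ cover $M$. We have $h\le v_{B_i}$ for every $i$, so
$$h\le\sum_i\chi_i^Nv_{B_i}.$$
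The right side is in $\mathcal H$ by Lemma 12, so $h=0$ by Lemma 5. As $\delta$ is arbitrary, $X_t$ converges a.s. Its limit lies in $Z$ by transience.

**Step 4: the support contains $Z_\beta$.** Let $q$ lie in the tip of an active funnel, and let $B$ be a ball around $q$. Suppose $v_B\equiv1$ on $D$. Lemma 12, with $\chi=1$ near $q$, then contradicts Lemma 6.

Hence $\mathbb P_x(X_\infty\in\overline B)>0$ for some $x$, and by (F4) for all $x$. Since $B$ is arbitrary, $q$ lies in the support.

**Step 5: the support is contained in $Z_\beta^*$.** Let $K\subset Z$ be null, and put $h(x)=\mathbb P_x(X_\infty\in K)$. Let $f$ be as in the definition of a null set, and put $H_j(x)=\mathbb E_xf(X_{\tau_j})$.

By Dirichlet's principle, $f-H_j\in H^1_0(D_j)$ and $\mathcal E(f-H_j)\le\mathcal E(f)$. Also $H_j(x)\to\mathbb E_xf(X_\infty)\ge h(x)$. The inequality in (F2) extends to $H_0^1(D_j)$ by density. So, for every compact set $K_1\subset D$,
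$$\int_{K_1}h^2d\mu\le C_{K_1}\|f\|^2 .$$
Hence $h=0$.

By Lemma 10, $X_\infty\in Z_\beta^*$ a.s. Combined with Step 4 and Lemma 9, this shows that the support equals
$$Z_\beta=Z_\beta^*. \tag{4}$$

**Step 6: the integral bound.** Take a non-zero $\varphi\in C_c^\infty(D)$ with $\varphi\ge0$. Let $G_j(x)=\mathbb E_x\int_0^{\tau_j}\varphi(X_t)\,dt$. Then $G_j\in\mathrm{Lip}_c$ and $-LG_j=\varphi$ in $D_j$. By (F2), $G_j\le A$ for a constant $A$.

For $0<s\le A$,
$$\mathcal E(G_j\wedge s)=\mathcal E(G_j,G_j\wedge s)\le s\,\nu(\varphi).$$
Lemma 11, applied to $G_j\wedge s$, gives $\int_{\{G_j>s\}}U^{-\varepsilon}d\mu\le C/s$.

Choose $\kappa>0$ with $\kappa(|\beta|+\varepsilon)\le1/2$. Splitting according to whether $U\le s^\kappa$, we get
$$\int_{\{G_j>s\}}U^{-\varepsilon/2}d\mu\le Cs^{-1+\kappa\varepsilon/2}+Cs^{-1/2}.$$
Integrating over $s\in(0,A)$ shows that $\int G_jU^{1-\varepsilon/2}d\nu$ is bounded in $j$.

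By symmetry this integral equals $\int\varphi W_j\,d\nu$, where $W_j(x)=\mathbb E_x\int_0^{\tau_j}U(X_t)^{1-\varepsilon/2}dt$. So $\lim W_j$ is finite at some point. For $j>i$, the function $W_j-W_i$ is non-negative and harmonic in $D_i$. Harnack's inequality then shows that the limit is finite everywhere. This completes assertion 3, with $\eta=\varepsilon/2$. ∎

**Proof of Corollary 2(a).** Take $\mathcal Y=\{\{p\}:p\in Z\}$, using charts that contain only one zero. Then $n_i>0$ if and only if $\ell_i>0$. Every non-empty set of such indices is dominant, and (I) implies (II).

By (1), uniformly for bounded $s$,
$$\zeta_p(s)\asymp\sum_\phi\int_Q\prod_iy_i^{a_i-2\ell_i-sn_i-1}\,dy,$$
where the sum is over the cubes of $\{p\}$. So $\beta_p$ is the least of the numbers $(a_i-2\ell_i)/n_i$, and $k_p$ is the largest number of indices attaining it in a single cube. The result follows from Step 1, (4) and the definition of $Z_\beta^*$.

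**Proof of Corollary 2(b).** Take a chart in which $S=\mathbb R^{m-c_S}\times\{0\}$. After rescaling, $\psi(y,z',z'')=(z',y,yz'')$ is a funnel of rank one with $a=c_S$, $n=2$ and $\ell=1$. So $S\subset Z_\beta$ when $\beta>c_S/2-1$.

If $\beta\le c_S/2-1$, take $\rho=d(\cdot,S)$ on a thin tube around $S$. Then
$$\Phi(R)\le C\int_{e^{-R}}^1r^{c_S-3-2\beta}dr\le CR,$$
so $S$ is null by Lemma 7. Since $S$ is open in $Z$, Steps 1, 4 and 5 give $S\cap Z_\beta=\emptyset$.

Finally, $\lambda=\min c_S/2$ by direct integration. ∎

**The examples.** For $U\asymp|x|^{2j}$, polar coordinates give $\lambda=m/2j$, $\beta_p=(m-2)/2j$ and $k_p=1$.

For the second example, put $l=m-2$ and $\delta=1-2s\in(0,1)$. Then
$$\zeta_p(s)\asymp\int_0^{1/2}r^{l\delta-1}\int\big(|\theta_1\cdots\theta_l|+r\big)^{\delta-1}\,\sigma(d\theta)\,dr .$$
Under $\sigma$, the vector $(\theta_1,\dots,\theta_l)$ is uniform on the unit ball of $\mathbb R^l$. So the inner integral lies between $cr^\delta\log^l(1/r)$ and $C\log^l(1/r)$. Therefore $\zeta_p(s)\asymp\delta^{-l-1}$, as claimed.

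## 7. Proof of Theorem 3

In a chart near $\partial D$, take a Euclidean ball contained in $D$ whose boundary touches $Z$ at a point $p$. This ball contains a truncated open cone $\{p+r\theta:0<r<r_0,\ \theta\in\Sigma\}$.

On the cone, $U\le Cr^2$. Since $\beta>0$, for $f\in\mathrm{Lip}_c$ we have
$$\mathcal E(f)\ge c\int_\Sigma\int_0^{r_0}|\partial_rf|^2r^{m-1-2\beta}\,dr\,d\theta .$$
Since $2\beta+2-m>0$, Cauchy–Schwarz gives
$$\int_\Sigma f(p+r\theta)^2d\theta\le Cr^{2\beta+2-m}\,\mathcal E(f).$$
As in Lemma 6, this implies $1\notin\mathcal H$. So $X$ is transient, and $d(X_t,Z)\to0$ a.s.

For the counterexample, take $U(x)=h(x_1)$ on $(\mathbb R/\mathbb Z)^m$. Here $h$ is smooth, even, positive away from $0$, and near $0$ is given by
$$h(t)=e^{-1/t^2}+e^{-1/|t|}\,\kappa(1/|t|).$$
The function $\kappa\ge0$ is smooth and $1$-periodic. It equals $0$ on one interval and $1$ on another.

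Change time by the clock $\int_0^tU(X_s)\,ds$. The resulting process has generator $\Delta-\beta(h'/h)\partial_1$. Its first coordinate has the bounded scale function $S(t)=\int_0^th^\beta$ on $(0,1)$, so it converges to an endpoint.

For small $t$ we have $S(t)\ge e^{-C/t}$. Also $h^{-\beta}=e^{\beta/t^2}$ on an interval of length $\asymp j^{-2}$ near $1/j$, for every large $j$. Hence $\int_{0+}S\,h^{-\beta}dt=\infty$. By Feller's test and symmetry, neither endpoint is reached in finite time.

The clock therefore tends to infinity. The second coordinate is a Brownian motion on the circle run for infinite time, so it does not converge. ∎

## 8. Proof of Theorem 4

Write $\Gamma(f)=2U|\nabla f|^2$. Use geodesic polar coordinates $(r,\theta)$ in disjoint small balls $B_p$ of radius less than $1$, and put $s=-\log r$. Taylor expansion, as in [BM], gives for smooth $\varphi=\varphi(\theta)$:
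$$Ls=(\beta-\beta_0)\Psi_p+O(r),\qquad\Gamma(s)=\Psi_p+O(r),$$
$$L\varphi=\mathsf G_p\varphi+O(r),\qquad\Gamma(\varphi)=O(1).$$
Here $\mathsf G_p=\frac12\Psi_p^{1+\beta}\operatorname{div}_\theta(\Psi_p^{-\beta}\nabla_\theta\,\cdot\,)$.

The function $\Psi_p/\Lambda_p-1$ has mean zero for $\Psi_p^{-1-\beta}\sigma$. So there is a smooth $\varphi_p$ with $\mathsf G_p\varphi_p=\Psi_p/\Lambda_p-1$.

Take $\chi_p\in C_c^\infty(B_p)$, non-negative and equal to $1$ near $p$. Define on $D$
$$R_p=\chi_p\,s/\sqrt{\Lambda_p},\qquad\xi_p=\chi_p\varphi_p,\qquad R=\sum_pR_p,\qquad\xi=\sum_p\xi_p .$$

**Part (a).** Let $V=\chi_ps-(\beta-\beta_0)\Lambda_p\xi_p$. Then $LV=(\beta-\beta_0)\Lambda_p+O(r)$ near $p$. Since $\Gamma(V)$ is bounded, the martingale part of $V(X_t)$ is $o(t)$ a.s. Hence $V(X_t)/t\to(\beta-\beta_0)\Lambda_p$ on $\{X_\infty=p\}$. As $\xi_p$ is bounded, (a) follows.

**Part (b).** Let $\beta=\beta_0$. By Corollary 2(b), $X$ is null recurrent.

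*The weights.* Near $p$ we have $LR_p=O(r)$ and $d\nu\asymp r^{-m}dx$, so $LR_p\in L^1(\nu)$. By the divergence theorem,
$$\nu(LR_p)=\lim_{r\to0}\frac1{r\sqrt{\Lambda_p}}\int_{\partial B(p,r)}U^{-\beta_0}=c_m\frac{J_p(\beta_0)}{\sqrt{\Lambda_p}}=c_m\sqrt{\frac{\Lambda_p}{\det A_p}},$$
where $c_m>0$ depends only on $m$. The last step uses $J_p(m/2)=(\det A_p)^{-1/2}$, which is the volume formula for an ellipsoid.

Put
$$M_p(t)=\mathbb E_x\int_0^tLR_p(X_{t'})\,dt',\qquad \overline M=\sum_pM_p.$$
Since $L(R^2)=2R\,LR+\Gamma(R)$ is bounded, $\overline M(t)=\mathbb E_xR(X_t)-R(x)=O(\sqrt t)$. By the ratio theorem in (F3), for $\nu$-a.e. $x$,
$$M_p(t)-w_p\overline M(t)=o(\sqrt t). \tag{5}$$
Fix such an $x$.

*Test functions.* We use the even–odd decomposition of the semigroup of Walsh's Brownian motion [BPY]. Let $f_p\in C_c^\infty(0,\infty)$ and $\bar f=\sum w_pf_p$. For $z\in\mathbb R$ and $0\le t\le1$, define
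$$\tilde f_p(z)=\bar f(|z|)+\operatorname{sgn}(z)\,(f_p-\bar f)(|z|),\qquad u_p(t,z)=\mathbb E\,\tilde f_p\big(z+\sqrt{1-t}\,\mathsf N\big).$$
These functions have the following properties.

- All derivatives of $u_p$ are bounded, and $\partial_tu_p+\frac12\partial_z^2u_p=0$.
- The value $u_p(t,0)$ does not depend on $p$.
- $\sum_pw_p\,\partial_zu_p(t,0)=0$.

For $T\ge1$ and $y\in B_p\setminus\{p\}$, set
$$F(t,y)=\Big[u_p-\frac{\xi_p(y)}{2T}\,\partial_z^2u_p\Big]\Big(\frac tT,\frac{R_p(y)}{\sqrt T}\Big).$$
Outside the balls, let $F(t,y)$ be the common value $u_p(t/T,0)$. Then $F$ is smooth and bounded on $[0,T]\times D$.

The functions $\xi$, $L\xi$, $\Gamma(\xi)$, $LR$ and $\Gamma(R)$ are bounded. So the chain rule gives, in $B_p$,
$$(\partial_t+L)F=\frac{\partial_zu_p}{\sqrt T}\,LR_p+\frac{\partial_z^2u_p}{2T}\big(\Gamma(R)-1-L\xi\big)+O(T^{-3/2}).$$
Replacing $\partial_zu_p$ by its value at $z=0$, we get on all of $D$
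$$(\partial_t+L)F=\frac1{\sqrt T}\sum_p\partial_zu_p(t/T,0)\,LR_p+O\big(T^{-1}\omega+T^{-3/2}\big),$$
where $\omega=|\Gamma(R)-1-L\xi|+R|LR|$.

The function $\omega$ is bounded and tends to $0$ at $Z$. By null recurrence, $T^{-1}\mathbb E_x\int_0^T\omega(X_t)\,dt\to0$. Itô's formula now yields
$$\mathbb E_xF(T,X_T)-F(0,x)=\frac1{\sqrt T}\sum_p\int_0^T\partial_zu_p(t/T,0)\,d\big(M_p-w_p\overline M\big)(t)+o(1).$$
Subtracting $w_p\overline M$ does not change the sum, by the third property of the $u_p$. By integration by parts and (5), the right side tends to $0$. Therefore
$$\sum_p\mathbb E_xf_p\big(R_p(X_T)/\sqrt T\big)\longrightarrow\sum_pw_p\,\mathbb Ef_p(|\mathsf N|).$$

The limit is a probability measure on $Z\times(0,\infty)$, so this vague convergence is weak convergence. This proves (b) for $\nu$-a.e. $x$. For any starting point, the law of $X_1$ is absolutely continuous. The Markov property at time $1$ extends the result to every $x\in D$. ∎
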